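\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\nmExt}{{\sf nmExt}}
\newcommand{\tv}{{\sf dist_{TV}}}
\newcommand{\width}{{\sf width}}
\newcommand{\err}{{\sf err}}
\newcommand{\avg}{\overline{\sf err}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\pmo}{\{\pm1\}}

\newtheorem{ftheorem}{Theorem}
\newtheorem{flemma}[ftheorem]{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\title{Tight Entropy and Seed Length Bounds\\ for Non-Malleable Extractors}
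\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A function $\nmExt\colon\zo^n\times\zo^d\to\zo$ is a $(k,\eps)$-$t$-non-malleable extractor if, for every source of min-entropy $k$, its output on a random seed stays $\eps$-close to uniform for an adversary who sees that seed and the outputs on $t$ other seeds of its choice. Gur and Shinkar (2018) proved that this requires $k\ge\log(td)+2\log(1/\eps)-\log\log(1/\eps)-O(1)$. Their bound is separated from the known existence results by $\log\log(1/\eps)$ when $t=1$, and by a further term of roughly $t$ in general.

We determine the optimal seed length and entropy up to an additive constant. For $k<n$, $\eps\le1/100$ and $t\le\max\{n/12,\,1/(8\eps)\}$, the thresholds are
\[
 d=\log(n-k)+\log t+2\log(1/\eps)\pm O(1),\qquad
 k=\log(2^t+td)+2\log(1/\eps)\pm O(1).
\]
Both the lower bounds and the existence result improve on earlier work. For larger $t$ we lose at most $4\eps t$ bits in the entropy lower bound, and we show that some loss is unavoidable. We also treat outputs of any length.

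The $\log\log(1/\eps)$ term came from the gap between the known upper and lower bounds on the rate of binary codes. We bypass this gap by showing that a random word is far from the code induced by a non-malleable extractor. This property forces the rate to be $O(\eps^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{seeded extractor}~\cite{NZ96} turns a weak random source into nearly uniform bits with the help of a short random seed. A \emph{non-malleable extractor}~\cite{DW09} must do so even against an adversary who can evaluate the extractor, on the same sample, at a related seed.

In more detail, $\nmExt\colon\zo^n\times\zo^d\to\zo$ is a $(k,\eps)$-$t$-non-malleable extractor~\cite{CRS14} if the following holds for each source $X$ of min-entropy $k$. For a uniform seed $s$, the bit $\nmExt(X,s)$ is $\eps$-close to uniform given $s$ and $\nmExt(X,s_1),\dots,\nmExt(X,s_t)$, where the seeds $s_i\neq s$ are arbitrary functions of $s$. We omit $t$ when it equals~$1$.

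Dodis and Wichs~\cite{DW09} introduced these objects for privacy amplification. The case of large $t$ underlies the two-source extractor of Chattopadhyay and Zuckerman~\cite{CZ16}, and the dependence of the seed length on $t$ is the key parameter in the approach of Ben-Aroya et al.~\cite{BCDLS} to two-source extractors with small error. For $t=1$, explicit constructions are now optimal up to constant factors~\cite{Li23}.

For \emph{strong} extractors, whose adversary sees only the seed, the optimal parameters are known up to an additive constant. Radhakrishnan and Ta-Shma~\cite{RT00} showed that they are $d=\log(n-k)+2\log(1/\eps)\pm O(1)$ and $k=2\log(1/\eps)\pm O(1)$. Less is known for non-malleable extractors. The probabilistic constructions of \cite{DW09,BCDLS}, as summarized in \cite{GS18}, achieve
\begin{equation}\label{eq:old-upper}
 d\le\log n+2\log t+2\log(1/\eps)+O(1),\qquad
 k\le\log d+t+O(\log t)+2\log(1/\eps).
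\end{equation}
The best lower bounds we are aware of are those of Gur and Shinkar~\cite{GS18}. For $t\le2^{d/2}$ and small $\eps$, they state that $d\ge\log(n-k)+2\log(1/\eps)-O(1)$ and
\begin{equation}\label{eq:old-lower}
 k\ge\log d+\log t+2\log(1/\eps)-\log\log(1/\eps)-O(1).
\end{equation}

Three gaps remain: the term $\log\log(1/\eps)$, the cost of $t$ in the entropy, and the cost of $t$ in the seed length. The first looks hard to close. It is inherited from the factor $\log(1/\eps)$ between the Gilbert--Varshamov bound and the MRRW bound~\cite{MRRW} for binary codes of distance $1/2-\eps$. The MRRW bound was recently improved by Alrabiah and Guruswami~\cite{AG26} and, concurrently, by OpenAI (see \cite{Barg26}), but to our knowledge that factor is still there.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
Question: Up to an additive constant, how much entropy and how long a seed does a $t$-non-malleable extractor need?
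\end{minipage}}
\end{center}

We answer this question for all $t\le n/12$, and we do so without resolving the problem on codes.

\subsection{Our results}

Our main theorem removes the $\log\log(1/\eps)$ term from \eqref{eq:old-lower}, strengthens the dependence on $t$ in both parameters, and drops the assumption $t\le2^{d/2}$.

\begin{ftheorem}[Main result]\label{thm:main}
Let $n,k,d,t$ be positive integers with $k<n$, and let $\eps\in(0,1/100]$. Every $(k,\eps)$-$t$-non-malleable extractor $\nmExt\colon\zo^n\times\zo^d\to\zo$ satisfies
\[
 d\ge\log(n-k)+\log t+2\log(1/\eps)-11
 \quad\text{and}\quad
 k\ge\log(2^{t'}+td)+2\log(1/\eps)-17,
\]
where $t'=t$ if $t\le\max\{n/12,\,1/(8\eps)\}$, and $t'=(1-4\eps)t$ otherwise.
\end{ftheorem}

These bounds do not match \eqref{eq:old-upper}, because \eqref{eq:old-upper} is not optimal either.

\begin{ftheorem}\label{thm:exist}
Let $n,k,d,t$ be positive integers with $k<n$, and let $\eps\in(0,1)$. A $(k,\eps)$-$t$-non-malleable extractor $\nmExt\colon\zo^n\times\zo^d\to\zo$ exists whenever
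\[
 d\ge\log(n-k)+\log t+2\log(1/\eps)+10
 \quad\text{and}\quad
 k\ge\log(2^t+td)+2\log(1/\eps)+8.
\]
\end{ftheorem}

Thus the optimal entropy for $t=1$ is $\log d+2\log(1/\eps)\pm O(1)$. In general, the entropy cost of non-malleability is the \emph{maximum} of $t$ and $\log(td)$. In particular, the cost of $\log d$ found in \cite{GS18} disappears once $2^t\ge td$.

When $t>\max\{n/12,\,1/(8\eps)\}$, our seed length bounds still match, but the entropy bounds may differ by $4\eps t+O(1)$, and we do not determine the exact threshold. One cannot simply take $t'=t$ there: Proposition~\ref{prop:biased} gives extractors that save $\Omega(\eps^2t)$ bits.

We prove both theorems for outputs of $m$ bits. The seed length is unaffected. If $t\le1/(8\eps)$, then $2^t$ is replaced by $2^{(t+1)m}$, and the bounds again match up to an additive constant. For any $t$ and $n\ge6mt^2$, it is replaced by $\lceil(1-c\eps)2^m\rceil^{t+1}$, with $c=26$ in the lower bound and $c=1/2$ in the existence result.

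The removal of $\log\log(1/\eps)$ rests on a new property of the code that Gur and Shinkar associate with an extractor. Define the \emph{width} of a code $\C\subseteq\pmo^L$ as $\frac1L\E_\sigma\max_{v\in\C}|\ip{\sigma,v}|$, for a uniform $\sigma\in\pmo^L$. Small width means that a random word is at distance nearly $1/2$ from all codewords at once.

\begin{flemma}\label{lem:code-intro}
Let $k<n$ and $\eps\in(0,1/100]$. A $(k,\eps)$-non-malleable extractor with seed length $d$ yields a code $\C\subseteq\pmo^{2^k}$ with $2^{d-1}$ codewords, relative distance at least $1/2-2\eps$, and width at most $20\eps$.
\end{flemma}

The size and the distance are as in \cite[Lemma~2]{GS18}. The bound on the width is new.

\subsection{Technical overview}\label{sec:tech}

We first sketch the entropy bound for $t=1$. As in \cite{GS18}, the argument has two steps.
\begin{enumerate}
\item Obtain from the extractor a code with large distance and, in our case, small width.
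\item Bound the rate of every code with these two properties.
\end{enumerate}

\paragraph{Codes of small width from extractors.}
Fix a set $\Omega$ of $K=2^k$ inputs, and let $w_s\in\pmo^\Omega$ list the outputs on the seed $s$. Gur and Shinkar showed that half of these vectors are pairwise almost orthogonal. Their argument uses only the uniform distribution on $\Omega$, whereas an extractor must handle all sources.

We use this freedom by splitting $\Omega$ according to a random $\sigma\in\pmo^\Omega$. The two parts are too small to be sources, but each is the difference of two sets that are large enough. It follows that no adversary can make the product $w_s w_{s'}$ correlate with $\sigma$ by more than $O(\eps)$, on average over $s$. The adversary may depend on the source, so it can choose the best $s'$ after seeing $\sigma$. Since $\sigma w_s$ is a uniformly random word, this says that the code has width $O(\eps)$.

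\paragraph{The rate of codes of small width.}
A random word has correlation about $1/\sqrt K$ with each codeword. If the codewords are well separated, the largest of these correlations is about $\sqrt{\log|\C|/K}$, as it would be for independent Gaussians.

\begin{ftheorem}\label{thm:width}
Let $\C\subseteq\pmo^L$ be a non-empty code with relative distance at least $7/16$ and width at most $\gamma\le1/5$. Then $\log(2|\C|)\le35\gamma^2L$.
\end{ftheorem}

Up to the constants, this is a special case of Talagrand's Sudakov minoration for Bernoulli processes~\cite{Tal93}. We include a short proof. Together with Lemma~\ref{lem:code-intro}, it gives $d=O(\eps^2K)$.

\paragraph{Many tamperings.}
Following \cite{GS18}, products of about $t/2$ vectors $w_s$ form a larger code, which accounts for the term $td$. For the term $2^t$, a random split of $\Omega$ creates an imbalance of order $\sqrt{c}$ within each output pattern that occurs $c$ times. It remains to find a source on which $t+1$ outputs are spread over $\Omega(2^t)$ patterns. A hybrid argument does this when $t=O(1/\eps)$. For larger $t$ we build the source using the Sauer--Shelah lemma. For the seed length, we split the seeds into groups of size $t+1$. The parities of the groups form a strong extractor with $t+1$ times fewer seeds.

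\paragraph{The existence result.}
In a random function, tampering creates dependencies among the seeds, and these cost a factor of $t$ in the exponent of the tail bound. A union bound over all adversaries and tests then transfers this loss to the entropy. We avoid the transfer by working with a random $1/(2t)$ fraction of the seeds, and by maximizing over the adversary's choices separately for each seed in it.

\subsection{Organization}
Section~\ref{sec:prelims} collects definitions and basic tools, and Section~\ref{sec:width} proves Theorem~\ref{thm:width}. The lower bounds, including Lemma~\ref{lem:code-intro}, are proved in Section~\ref{sec:lower}. The existence results are in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
We write $\log$ for the base-$2$ logarithm. The parameters $n,k,d,m,t$ are positive integers with $k<n$, and we set
\[
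 N=2^n,\qquad K=2^k,\qquad D=2^d,\qquad M=2^m.
\]
We denote by $U_m$ the uniform distribution on $\zo^m$, by $H$ the Shannon entropy in bits, and by $\tv$ the total variation distance (half the $\ell_1$ distance). The indicator of a set $W$ is $\one_W$. Inner products are unnormalized, and products of vectors are coordinatewise. A function on a subset of $\zo^n$ is extended by zero.

\paragraph{Probabilistic inequalities.}
For $a\in\mathbb R^L$ and uniform $\sigma\in\pmo^L$, Khintchine's inequality gives
\begin{equation}\label{eq:khin}
 \E|\ip{\sigma,a}|\ge\tfrac12\|a\|_2 .
\end{equation}
Let $\phi$ be a function of $L$ independent variables that changes by at most $c$ when one variable is changed. McDiarmid's inequality~\cite{McD89} states that for all $\lambda,z\ge0$,
\begin{equation}\label{eq:mcd}
 \E e^{\lambda(\phi-\E\phi)}\le e^{\lambda^2c^2L/8}
 \qquad\text{and}\qquad
 \Pr[\phi\ge\E\phi+z]\le e^{-2z^2/(c^2L)} .
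\end{equation}
We measure how spread out a distribution $p$ is by $\Phi(p)=\sum_z\sqrt{p(z)}$.

\begin{fact}\label{fact:spread}
Let $p$ be a distribution on a set of size $Q\ge2$, at distance $\delta$ from uniform. Then
\[
 \text{(i) }\ \Phi(p)\ge(1-\delta)\sqrt Q,\qquad
 \text{(ii) }\ \Phi(p)\ge2^{H(p)/2},\qquad
 \text{(iii) }\ H(p)\ge(1-2\delta)\log Q .
\]
\end{fact}

\begin{proof}
For (i), sum the inequality $\sqrt{p(z)/Q}\ge\min\{p(z),1/Q\}$ over $z$. For (ii), apply Jensen's inequality to $\Phi(p)=\E_{z\sim p}2^{\frac12\log(1/p(z))}$. For (iii), let $u_z=Qp(z)\in[0,Q]$. The function $u\log u$ is non-positive on $[0,1]$ and convex on $[1,Q]$, so $u_z\log u_z\le\frac{Q\log Q}{Q-1}\max\{u_z-1,0\}$. Averaging over $z$ gives $\log Q-H(p)\le\frac{Q}{Q-1}\delta\log Q$.
\end{proof}

\subsection{Error correcting codes}
A \emph{code} is a set $\C\subseteq\pmo^L$. It has \emph{relative distance} at least $\delta$ if distinct codewords differ in at least $\delta L$ coordinates, or equivalently have inner product at most $(1-2\delta)L$. Its width, defined above, is denoted $\width(\C)$. We also use the extension of the Sauer--Shelah lemma to general alphabets.

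\begin{theorem}[Karpovsky and Milman \cite{KM78}]\label{thm:KM}
Let $\Sigma$ be an alphabet of size $M\ge2$, and let $t\le L$. If $F\subseteq\Sigma^L$ satisfies $|F|>\sum_{i=0}^{t-1}\binom Li(M-1)^{L-i}$, then there are $t$ coordinates on which the projection of $F$ is all of $\Sigma^t$.
\end{theorem}

\subsection{Randomness extractors}

\paragraph{Weak sources.}
An \emph{$(n,k)$-source} is a random variable over $\zo^n$ that takes each value with probability at most $1/K$. Every such source is a convex combination of uniform distributions on sets of size $K$~\cite{CG88}.

\begin{definition}
A function $\nmExt\colon\zo^n\times\zo^d\to\zo^m$ is a \emph{$(k,\eps)$-$t$-non-malleable extractor} if for every $(n,k)$-source $X$ and all maps $\A_1,\dots,\A_t\colon\zo^d\to\zo^d$ without fixed points,
\[
 \tv\Big(\big(\nmExt(X,s),(\nmExt(X,\A_i(s)))_{i=1}^t,s\big),\ \big(U_m,(\nmExt(X,\A_i(s)))_{i=1}^t,s\big)\Big)\le\eps,
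\]
where $s$ is uniform in $\zo^d$, and $X,s,U_m$ are independent.
\end{definition}

\paragraph{The error as a seminorm.}
A set $A$ of seeds is \emph{admissible} for $s$ if $s\notin A$ and $|A|\le t$. Write $\nmExt_A(x)=(\nmExt(x,a))_{a\in A}$. For $f\colon\zo^n\to\mathbb R$ define
\[
 \|f\|_{s,A}=\frac12\sum_{b,y}\bigg|\sum_{x\,:\,\nmExt_A(x)=y}f(x)\Big(\one_{\nmExt(x,s)=b}-\frac1M\Big)\bigg|,
 \qquad
 \|f\|=\E_s\max_A\|f\|_{s,A}.
\]
Here $b\in\zo^m$ and $y\in(\zo^m)^A$, and $\max_A$ always ranges over sets admissible for $s$. Both expressions are seminorms in $f$, and $\|f\|_{s,A}$ can only grow when $A$ is enlarged.

If $f$ is the probability mass function of $X$, then $\|f\|_{s,A}$ is the distance between the pairs $(\nmExt(X,s),\nmExt_A(X))$ and $(U_m,\nmExt_A(X))$. The adversary chooses its seeds separately for each $s$. Hence $\nmExt$ is a $(k,\eps)$-$t$-non-malleable extractor if and only if $\|f\|\le\eps$ for the mass function $f$ of every $(n,k)$-source. By convexity, it suffices to check that $\|\one_X\|\le\eps K$ for all sets $X$ of size $K$.

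Let $w_s(x)\in\pmo$ be $-1$ raised to the first bit of $\nmExt(x,s)$, and let $w_I=\prod_{s\in I}w_s$.

\begin{lemma}\label{lem:basic}
Let $\nmExt$ be a $(k,\eps)$-$t$-non-malleable extractor.
\begin{enumerate}
\item If $A$ is admissible for $s$, then $|\ip{f,w_{A\cup\{s\}}}|\le2\|f\|_{s,A}$ for every $f$.
\item Every $W\subseteq\zo^n$ satisfies $\|\one_W\|\le\eps(|W|+2K)$.
\item If $\Omega\subseteq\zo^n$ has size at least $K$, then $\|\sigma\|\le5\eps|\Omega|$ for every $\sigma\in\pmo^\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, multiply the inner sum in $\|f\|_{s,A}$ by the sign given by the parity of the first bits of $b$ and of the entries of $y$, and sum over $b,y$. The terms $1/M$ cancel, and what remains is $\ip{f,w_{A\cup\{s\}}}$.

For the second, if $|W|\ge K$ then $\|\one_W\|\le\eps|W|$. Otherwise, since $N\ge2K$, there is a set $V$ of size $K$ disjoint from $W$. Then $\|\one_W\|\le\|\one_{W\cup V}\|+\|\one_V\|\le\eps(|W|+2K)$.

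For the third, apply the second item to $\sigma^{-1}(1)$ and $\sigma^{-1}(-1)$ to get $\|\sigma\|\le\eps(|\Omega|+4K)$.
\end{proof}

The second item is a version of the known fact that extractors degrade gracefully below their entropy threshold (see \cite[Problem~6.8]{Vad12}).

For $|\Omega|\ge K$, put $\eta_\Omega(s)=\max_A\|\one_\Omega\|_{s,A}/|\Omega|$. A $(k,\eps)$-$t$-non-malleable extractor has $\E_s\eta_\Omega(s)\le\eps$. We call $s$ \emph{good for $\Omega$} if $\eta_\Omega(s)\le2\eps$. By Markov's inequality, at least $D/2$ seeds are good.

\section{Rate bounds for codes of small width}\label{sec:width}

We compare a uniform word with a noisy copy of a random codeword. The latter correlates with the code by construction. A second moment computation shows that the two distributions are close enough for concentration to carry this correlation over to the uniform word. This way of combining the second moment method with concentration goes back to Frieze~\cite{Fri90}.

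\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $\phi(\sigma)=\max_{v\in\C}|\ip{\sigma,v}|$ and $\mu=\E\phi\le\gamma L$, where $\sigma$ is uniform. By \eqref{eq:khin} we have $\mu\ge\sqrt L/2$, so
\begin{equation}\label{eq:small}
 1\le4\gamma^2L .
\end{equation}
Set $\theta=\min\{1,\sqrt{\ln|\C|/L}\}$ and
\[
 Z(\sigma)=\E_{v\in\C}\prod_{i=1}^L(1+\theta\sigma_iv_i).
\]
This is the density, relative to the uniform distribution, of a random codeword in which each coordinate is flipped independently with probability $(1-\theta)/2$. Such a word has expected inner product $\theta L$ with the codeword it came from, so $\E[Z\phi]\ge\theta L$. Distinct codewords have inner product at most $L/8$. Thus, for independent $v,v'\in\C$,
\[
 \E Z^2=\E_{v,v'}\prod_i(1+\theta^2v_iv_i')
 \le\E_{v,v'}e^{\theta^2\ip{v,v'}}
 \le\frac{e^{\theta^2L}}{|\C|}+e^{\theta^2L/8}
 \le2e^{\theta^2L/8}.
\]
Changing one coordinate changes $\phi$ by at most $2$. By Jensen's inequality, Cauchy--Schwarz and \eqref{eq:mcd}, every $\lambda\ge0$ satisfies
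\[
 e^{\lambda(\theta L-\mu)}\le\E\big[Ze^{\lambda(\phi-\mu)}\big]
 \le\big(\E Z^2\big)^{1/2}\big(\E e^{2\lambda(\phi-\mu)}\big)^{1/2}
 \le\sqrt2\,e^{\theta^2L/16+\lambda^2L}.
\]
Taking $\lambda=\theta/4$ and rearranging gives $\theta^2L\le2\theta\mu+4\ln2$. By \eqref{eq:small}, this implies $\theta^2\le2\theta\gamma+12\gamma^2$, and so $\theta\le(1+\sqrt{13})\gamma<1$. Therefore $\ln|\C|=\theta^2L$, which gives $\log|\C|\le31\gamma^2L$. Adding \eqref{eq:small} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:lower}

We prove the theorem in the following form, which allows any output length.

\begin{theorem}[Theorem~\ref{thm:main}, restated]\label{thm:main-full}
Let $\eps\in(0,1/100]$, and let $\nmExt\colon\zo^n\times\zo^d\to\zo^m$ be a $(k,\eps)$-$t$-non-malleable extractor with $k<n$. Then
\[
 d\ge\log(n-k)+\log(t+1)+2\log(1/\eps)-11
 \quad\text{and}\quad
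 k\ge\log(\Lambda+td)+2\log(1/\eps)-17,
\]
for each of the following values of $\Lambda$:
\begin{itemize}
\item[(a)] $\Lambda=M^{(1-4\eps)(t+1)}$, with no further assumption;
\item[(b)] $\Lambda=M^{t+1}$, if $t\le1/(8\eps)$;
\item[(c)] $\Lambda=\lceil(1-26\eps)M\rceil^{t+1}$, if $n\ge6mt\min\{M,t\}$.
\end{itemize}
\end{theorem}

For $m=1$ we have $\lceil(1-26\eps)M\rceil=2$, and the assumption in (c) holds when $n\ge12t$. So Theorem~\ref{thm:main} follows. Throughout this section, $\nmExt$ and $\eps$ are as in Theorem~\ref{thm:main-full}. We begin with the basic case $t=1$, then bound the seed length, and finally bound the entropy for all $t$.

\subsection{The entropy bound for $t=1$}\label{sec:t1}

\begin{proof}[Proof of Lemma~\ref{lem:code-intro}]
Fix $\Omega\subseteq\zo^n$ of size $K$ and a set $S$ of exactly $D/2$ seeds that are good for $\Omega$. Let $\C=\{w_a|_\Omega:a\in S\}$. For distinct $a,a'\in S$, Lemma~\ref{lem:basic}(1) gives
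\[
 |\ip{\one_\Omega,w_aw_{a'}}|\le2\|\one_\Omega\|_{a,\{a'\}}\le4\eps K .
\]
So $\C$ has $D/2$ distinct codewords and relative distance at least $1/2-2\eps$.

Now let $\sigma\in\pmo^\Omega$ be uniform, and fix $s\notin S$. The word $\sigma w_s$ is also uniform in $\pmo^\Omega$, and $\{a\}$ is admissible for $s$ whenever $a\in S$. Hence
\[
 K\cdot\width(\C)=\E_\sigma\max_{a\in S}|\ip{\sigma w_s,w_a}|\le2\E_\sigma\max_A\|\sigma\|_{s,A}.
\]
Half of the seeds lie outside $S$. Averaging over them and using Lemma~\ref{lem:basic}(3), we obtain $K\cdot\width(\C)\le4\E_\sigma\|\sigma\|\le20\eps K$.
\end{proof}

Theorem~\ref{thm:width} applies to this code with $\gamma=20\eps$, and gives $d\le14000\,\eps^2K$. That is,
\[
 k\ge\log d+2\log(1/\eps)-14 .
\]

\subsection{The seed length bound}\label{sec:seed}

We take parities over disjoint groups of $t+1$ seeds. The same device shows that the dependence on the number of queries is necessary in the prediction bounds of \cite{MW19,ST18}. At this point one could invoke \cite{RT00}. We argue directly in order to cover every $k<n$ with explicit constants.

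\begin{lemma}\label{lem:seed}
We have $(t+1)(n-k)\le1152\,\eps^2D$. In particular, $D\ge8(t+1)$.
\end{lemma}

\begin{proof}
Let $h=\min\{t+1,D\}$ and $G=\lfloor D/h\rfloor$, so that $Gh\ge D/2$. Choose disjoint sets of seeds $I_1,\dots,I_G$, each of size $h$. For $s\in I_j$, the set $I_j\setminus\{s\}$ is admissible. So by Lemma~\ref{lem:basic}(1), every $f$ satisfies
\begin{equation}\label{eq:groups}
 \|f\|\ge\frac h{2D}\sum_{j=1}^G|\ip{f,w_{I_j}}|\ge\frac1{4G}\sum_{j=1}^G|\ip{f,w_{I_j}}| .
\end{equation}
Let $\ell=\min\{n-k,G\}$, and partition $\{1,\dots,G\}$ into blocks $B_1,\dots,B_\ell$ of size at least $G/(2\ell)$. For $\tau\in\pmo^G$, put $g_i(x)=\sum_{j\in B_i}\tau_jw_{I_j}(x)$. For uniform $\tau$, \eqref{eq:khin} gives $\E_\tau|g_i(x)|\ge\frac12\sqrt{G/(2\ell)}$ for all $x$ and $i$. We may therefore fix $\tau$ with
\[
 \sum_x\sum_{i=1}^\ell|g_i(x)|\ge N\sqrt{G\ell/8}.
\]
Partition $\zo^n$ into sets $W_\pi$, for $\pi\in\pmo^\ell$, according to the signs of $g_1(x),\dots,g_\ell(x)$, counting zero as positive. By \eqref{eq:groups},
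\[
 \sum_{x\in W_\pi}\sum_i|g_i(x)|=\sum_i\sum_{j\in B_i}\pi_i\tau_j\ip{\one_{W_\pi},w_{I_j}}\le4G\,\|\one_{W_\pi}\| .
\]
Summing over $\pi$ and applying Lemma~\ref{lem:basic}(2) yields
\[
 N\sqrt{G\ell/8}\le4G\eps\,(N+2^{\ell}\cdot2K)\le12\,\eps GN .
\]
Thus $\ell\le1152\,\eps^2G<G/8$. This forces $\ell=n-k$ and $G>8$, and hence $h=t+1$. The lemma follows from $(t+1)G\le D$.
\end{proof}

\subsection{The entropy bound for general $t$}\label{sec:general}

We bound $td$ and $\Lambda$ separately. For $td$ we use the code of parities from \cite{GS18}, and again control its width.

\begin{lemma}\label{lem:td}
We have $t\log\big(D/(t+1)\big)\le2^{15}\eps^2K$.
\end{lemma}

\begin{proof}
Choose $\Omega$ and $S$ as in Section~\ref{sec:t1}. Let $r=\lceil t/2\rceil$, which is at most $|S|$ by Lemma~\ref{lem:seed}, and let
\[
 \C=\{w_B|_\Omega: B\subseteq S,\ |B|=r\}.
\]
For distinct $B,B'$ we have $w_Bw_{B'}=w_I$, where $I=B\triangle B'$ is a non-empty set of at most $2r\le t+1$ good seeds. Picking any $a\in I$, we get $|\ip{\one_\Omega,w_I}|\le2\|\one_\Omega\|_{a,I\setminus\{a\}}\le4\eps K$. So $\C$ has relative distance at least $1/2-2\eps$, and
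\[
 |\C|=\binom{D/2}{r}\ge\Big(\frac D{2r}\Big)^r\ge\Big(\frac D{t+1}\Big)^{t/2}.
\]
Each such $B$ is admissible for each $s\notin S$. Hence, for $s\notin S$,
\[
 K\cdot\width(\C)=\E_\sigma\max_B|\ip{\sigma w_s,w_B}|\le2\E_\sigma\max_A\|\sigma\|_{s,A}.
\]
Averaging over these seeds gives $\width(\C)\le20\eps$ as before. By Theorem~\ref{thm:width}, $\log|\C|\le2^{14}\eps^2K$.
\end{proof}

The bounds on $\Lambda$ all come from the next lemma, which limits how spread out the outputs can be on a small source. Anti-concentration of random sums plays a similar role in \cite{RT00}.

\begin{lemma}\label{lem:spread}
Let $|\Omega|\ge K$, and choose an admissible set $A(s)$ for each seed $s$. Let $p_s$ be the distribution of $(\nmExt(x,s),\nmExt_{A(s)}(x))$ for uniform $x\in\Omega$. Then $\E_s\Phi(p_s)\le40\eps\sqrt{|\Omega|}$.
\end{lemma}

\begin{proof}
Let $\sigma\in\pmo^\Omega$ be uniform. The $(b,y)$ term of $\|\sigma\|_{s,A(s)}$ is the absolute value of a linear form in $\sigma$ in which $|\Omega|\,p_s(b,y)$ coefficients equal $1-1/M\ge1/2$. By \eqref{eq:khin}, its expectation is at least $\frac14\sqrt{|\Omega|\,p_s(b,y)}$. Therefore $\E_\sigma\|\sigma\|\ge\frac18\sqrt{|\Omega|}\,\E_s\Phi(p_s)$. The left side is at most $5\eps|\Omega|$ by Lemma~\ref{lem:basic}(3).
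\end{proof}

An arbitrary source already suffices for cases (a) and (b).

\begin{lemma}\label{lem:ab}
We have $M^{(1-4\eps)(t+1)}\le2^{13}\eps^2K$. If $t\le1/(8\eps)$, then also $M^{t+1}\le2^{15}\eps^2K$.
\end{lemma}

\begin{proof}
Fix $\Omega$ of size $K$. At least $D/2\ge t+1$ seeds are good for $\Omega$. For each good $s$, let $A(s)$ consist of $t$ other good seeds. For the remaining seeds let $A(s)=\emptyset$.

Fix a good $s$, list $A(s)\cup\{s\}$ as $a_1,\dots,a_{t+1}$, and let $Y_j=\nmExt(x,a_j)$ for uniform $x\in\Omega$. Since $a_j$ is good, the conditional distribution of $Y_j$ given $Y_1,\dots,Y_{j-1}$ is at expected distance at most $2\eps$ from uniform. Fact~\ref{fact:spread}(iii) and the chain rule give $H(p_s)\ge(1-4\eps)(t+1)m$. By Fact~\ref{fact:spread}(ii) and Lemma~\ref{lem:spread},
\[
 \tfrac12M^{(1-4\eps)(t+1)/2}\le\E_s\Phi(p_s)\le40\eps\sqrt K ,
\]
which proves the first claim.

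If $t\le1/(8\eps)$, a hybrid argument shows that for good $s$ the distance of $p_s$ from uniform is at most $2\eps(t+1)\le1/2$. Fact~\ref{fact:spread}(i) then gives $\frac14M^{(t+1)/2}\le40\eps\sqrt K$.
\end{proof}

For case (c) we tailor the source to the extractor. Call a value of a function on $\zo^n$ \emph{heavy} if it has at least $K$ preimages. We show that few values of $\nmExt_A$ can be heavy, and then that a suitable $A$ has many heavy values.

\begin{claim}\label{clm:few}
Let $|A|\le t$, and let $F$ be the set of heavy values of $\nmExt_A$. Then $M|F|\le2^{14}\eps^2K$.
\end{claim}

\begin{proof}
Assume $F\ne\emptyset$, and take $F'\subseteq F$ of size $\min\{|F|,K\}$. Let $\Omega$ contain exactly $\lceil K/|F'|\rceil$ preimages of each value in $F'$, so that $K\le|\Omega|\le2K$. Set $A(s)=A$ for $s\notin A$, and $A(s)=\emptyset$ otherwise.

On $\Omega$, the value of $\nmExt_A$ is uniform over $F'$. So for $s\notin A$, the distribution $p_s$ is within $\eta_\Omega(s)$ of the uniform distribution on $\zo^m\times F'$. By Fact~\ref{fact:spread}(i) and Lemma~\ref{lem:seed},
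\[
 \E_s\Phi(p_s)\ge(1-t/D-\eps)\sqrt{M|F'|}\ge\tfrac12\sqrt{M|F'|}.
\]
Lemma~\ref{lem:spread} now gives $M|F'|\le12800\,\eps^2K<2K$. Hence $|F'|<K$, which means that $F'=F$.
\end{proof}

\begin{claim}\label{clm:many}
If $(m+1)L\le n-k$, then there are seeds $a_1,\dots,a_L$, not necessarily distinct, such that the map $x\mapsto(\nmExt(x,a_j))_{j=1}^L$ has at least $((1-2\eps)M)^L$ heavy values.
\end{claim}

\begin{proof}
We choose the seeds in order. After $j$ steps we have a set $F_j$ of at least $((1-2\eps)M)^j$ values of the first $j$ outputs, where each $y\in F_j$ has a preimage $W_y$ of size at least $N/(2M)^j$. For $j\le L$ this size is at least $K$. The set $F_0$ consists of the empty tuple.

Let $j<L$. Say that $b\in\zo^m$ is \emph{rare} for $(y,s)$ if $\Pr_{x\in W_y}[\nmExt(x,s)=b]<1/(2M)$. The number of rare symbols is at most $2M$ times the distance of this output distribution from uniform, and so at most $2M\eta_{W_y}(s)$. Its average over $s$ is therefore at most $2\eps M$. Hence there is a seed $a_{j+1}$ for which at most $2\eps M|F_j|$ pairs $(y,b)\in F_j\times\zo^m$ have $b$ rare for $(y,a_{j+1})$. Let $F_{j+1}$ consist of all other pairs.
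\end{proof}

\begin{lemma}\label{lem:c}
If $n\ge6mt\min\{M,t\}$, then $\lceil(1-26\eps)M\rceil^{t+1}\le2^{15}\eps^2K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ab} we may assume that $t>1/(8\eps)$, and so $t\ge13$. Let $\rho=mt\min\{M,t\}\ge2mt$. If $n-k<4\rho$, then
\[
 k>2\rho\ge4mt\ge(t+1)m+2\log(8t)\ge(t+1)m+2\log(1/\eps),
\]
and we are done. So assume $n-k\ge4\rho$.

Suppose first that $\eps M\ge1/24$. Then $\lceil(1-26\eps)M\rceil\le(1-2\eps)M$. Apply Claim~\ref{clm:many} with $L=t$, and then Claim~\ref{clm:few} with $A=\{a_1,\dots,a_t\}$. This gives $M\cdot((1-2\eps)M)^t\le2^{14}\eps^2K$, which suffices.

Suppose now that $\eps M<1/24$. Then $M<t$, so $L=2Mt$ satisfies $(m+1)L\le4\rho$. Claim~\ref{clm:many} gives a set $F\subseteq(\zo^m)^L$ of heavy values with
\[
 \frac{|F|}{M^L}\ge(1-2\eps)^L\ge e^{-6\eps Mt}>e^{-t/4}
 \ge\Pr[\mathrm{Bin}(L,1/M)<t]=\frac1{M^L}\sum_{i<t}\binom Li(M-1)^{L-i}.
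\]
The last inequality is the Chernoff bound for a binomial variable with mean $2t$. By Theorem~\ref{thm:KM}, there are $t$ coordinates on which $F$ takes all $M^t$ values. If $A$ is the corresponding set of seeds, then $\nmExt_A$ has $M^t$ heavy values. Claim~\ref{clm:few} yields $M^{t+1}\le2^{14}\eps^2K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-full}]
The bound on $d$ follows from Lemma~\ref{lem:seed}. By Lemmas~\ref{lem:ab} and~\ref{lem:c}, in each of the three cases $\Lambda\le2^{15}\eps^2K$. Lemma~\ref{lem:ab} also gives
\[
 t\log(t+1)\le t^2\le2^{0.96(t+1)}\le2^{13}\eps^2K .
\]
Adding Lemma~\ref{lem:td}, we get $td\le(2^{15}+2^{13})\eps^2K$. Hence $\Lambda+td\le2^{17}\eps^2K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:upper}

Here too we allow any output length. Theorem~\ref{thm:exist} is the case $m=1$.

\begin{theorem}[Theorem~\ref{thm:exist}, restated]\label{thm:exist-full}
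Let $k<n$, $\eps\in(0,1)$ and $M'=\lceil(1-\eps/2)M\rceil$. A $(k,\eps)$-$t$-non-malleable extractor $\nmExt\colon\zo^n\times\zo^d\to\zo^m$ exists whenever
\[
 d\ge\log(n-k)+\log t+2\log(1/\eps)+10
 \quad\text{and}\quad
 k\ge\log\big((M')^{t+1}+td\big)+2\log(1/\eps)+7.
\]
\end{theorem}

\subsection{The random construction}

Draw all values $\nmExt(x,s)$ independently from a distribution $\nu$ on $\zo^m$. We call $\nmExt(\cdot,s)$ the \emph{row} of $s$. For a set $X$ of size $K$ and a set $A$ admissible for $s$, let $\err_X(s,A)=\|\one_X\|_{s,A}/K$. Let $\avg_X(s,A)$ be its expectation over the row of $s$, with all other rows fixed. This quantity depends only on the rows of $A$.

Let $c(y)$ count the $x\in X$ with $\nmExt_A(x)=y$, and let $c(b,y)$ count those that also have $\nmExt(x,s)=b$. Then
\[
 \err_X(s,A)=\frac1{2K}\sum_{b,y}|c(b,y)-c(y)/M| .
\]
Given the rows of $A$, the count $c(b,y)$ is binomial, with mean $c(y)\nu(b)$ and variance at most $c(y)\nu(b)$. Hence
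\begin{equation}\label{eq:mean}
 \avg_X(s,A)\le\tv(\nu,U_m)+\frac{\Phi(\nu)}{2K}\sum_y\sqrt{c(y)} .
\end{equation}

It remains to control the excess $\xi_X(s,A)=\max\{0,\ \err_X(s,A)-\avg_X(s,A)\}$. We bound it by an average of sums of independent variables, a convexity technique due to Hoeffding~\cite{Hoe63} and developed by Janson~\cite{Jan04}. What matters here is that the maximum over $A$ is taken inside each independent term.

\begin{lemma}\label{lem:excess}
Let $\delta\in(0,1]$ satisfy $\delta^2K\ge6td$ and $\delta^2D\ge48\,t(n-k)$. With probability at least $1/2$, every set $X$ of size $K$ satisfies $\E_s\max_A\xi_X(s,A)\le\delta$.
\end{lemma}

\begin{proof}
Fix $X$, and write $\bar\xi=\E_s\max_A\xi_X(s,A)$. Let $u=\lfloor D/(2t)\rfloor\ge D/(4t)$. For a set $T$ of $u$ seeds and $s\in T$, define
\[
 \xi^T(s)=\max\{\xi_X(s,A): |A|\le t,\ A\cap T=\emptyset\}.
\]

First fix the function $\nmExt$ and choose $T$ uniformly. A seed $s$ lies in $T$ with probability $u/D$. Given this, $T$ meets a fixed admissible set with probability at most $t(u-1)/(D-1)\le1/2$. Applying this to a set $A$ that maximizes $\xi_X(s,A)$, we obtain
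\begin{equation}\label{eq:decouple}
 \E_T\sum_{s\in T}\xi^T(s)\ge\frac u2\,\bar\xi .
\end{equation}

Next fix $T$ and all rows outside $T$. For $s\in T$, the variable $\xi^T(s)$ now depends only on the row of $s$, so these $u$ variables are independent. Each $\err_X(s,A)$ depends on $K$ entries of that row, and changing one entry changes it by at most $1/K$. There are at most $D^t$ admissible sets. So by \eqref{eq:mcd}, for $\lambda\ge0$,
\[
 \E e^{\lambda\xi^T(s)}\le1+\sum_{A:\,|A|\le t,\ A\cap T=\emptyset}\E e^{\lambda(\err_X(s,A)-\avg_X(s,A))}\le2D^te^{\lambda^2/(8K)} .
\]
Combining this with \eqref{eq:decouple} and Jensen's inequality,
\[
 \E_{\nmExt}e^{\lambda u\bar\xi/2}\le\E_T\E_{\nmExt}\exp\Big(\lambda\sum_{s\in T}\xi^T(s)\Big)\le\big(2D^te^{\lambda^2/(8K)}\big)^u .
\]
Take $\lambda=2\delta K$, and note that $\ln(2D^t)\le1.5\,td\le\delta^2K/4$. Markov's inequality gives
\[
 \Pr[\bar\xi>\delta]\le\exp\Big(u\big(\ln(2D^t)-\delta^2K/2\big)\Big)\le e^{-u\delta^2K/4}\le e^{-3K(n-k)} .
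\]
The number of sets $X$ is at most $(eN/K)^K\le e^{2K(n-k)}$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist-full}]
Let $\nu$ be uniform on $M'$ of the $M$ symbols. Then $\tv(\nu,U_m)\le\eps/2$ and $\Phi(\nu)=\sqrt{M'}$. At most $(M')^t$ counts $c(y)$ are non-zero, so $\sum_y\sqrt{c(y)}\le\sqrt{(M')^tK}$. By \eqref{eq:mean}, for all $X$, $s$ and $A$,
\[
 \avg_X(s,A)\le\frac\eps2+\frac12\sqrt{(M')^{t+1}/K}\le\frac{3\eps}4 .
\]
The assumptions on $k$ and $d$ allow us to apply Lemma~\ref{lem:excess} with $\delta=\eps/4$. With positive probability, therefore, $\|\one_X\|/K\le3\eps/4+\eps/4$ for every $X$ of size $K$.
\end{proof}

\subsection{The restriction on $t$ cannot be removed}

The proof of Lemma~\ref{lem:c} needs enough room in $\zo^n$ to select a source with many output patterns. Without such room, slightly biased outputs save entropy.

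\begin{proposition}\label{prop:biased}
Let $n=k+1$, $\eps\in(0,1)$ and $\kappa=2-\eps^2/2$. A $(k,\eps)$-$t$-non-malleable extractor with one output bit exists whenever
\[
 d\ge\log t+2\log(1/\eps)+10
 \quad\text{and}\quad
 k\ge\log(\kappa^t+td)+2\log(1/\eps)+7 .
\]
\end{proposition}

\begin{proof}
Take $\nu(0)=(1+\eps)/2$. Then $\tv(\nu,U_1)=\eps/2$ and $\Phi(\nu)^2=1+\sqrt{1-\eps^2}\le\kappa$. For $|A|\le t$, let
\[
 \Psi_A=\sum_y\sqrt{|\nmExt_A^{-1}(y)|}.
\]
By concavity, $\E\Psi_A\le\sqrt N\,\Phi(\nu)^{|A|}\le\sqrt N\kappa^{t/2}$. Changing $\nmExt_A(x)$ for one $x$ changes $\Psi_A$ by at most $1$, and there are at most $(D+1)^t\le4^{td}$ sets $A$. By \eqref{eq:mcd}, except with probability $4^{td}e^{-4td}<1/10$, all of them satisfy $\Psi_A\le\sqrt N(\kappa^{t/2}+\sqrt{2td})$.

On this event, \eqref{eq:mean} and $N=2K$ give, for all $X$, $s$ and $A$,
\[
 \avg_X(s,A)\le\frac\eps2+\frac{\kappa^{t/2}+\sqrt{2td}}{\sqrt K}
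 \le\frac\eps2+2\sqrt{\frac{\kappa^t+td}K}\le\frac{3\eps}4 .
\]
With positive probability, the conclusion of Lemma~\ref{lem:excess} for $\delta=\eps/4$ holds as well, and then $\nmExt$ is the desired extractor.
\end{proof}

For fixed $\eps$ and large $t$, the smallest $d$ allowed here gives $k=t\log\kappa+O(\log(1/\eps))=(1-\Omega(\eps^2))t$. So Theorem~\ref{thm:main} would be false with $t'=t$ for all $t$.

\end{document}
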